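\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\var}{var}
\newcommand{\step}[2]{\medbreak\noindent\textbf{Step #1} (\emph{#2}).}

\title{The second-order term of randomized selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the optimal average number of comparisons for finding the median
of $n$ elements is $3n/2+(1+o(1))(\pi n/2)^{1/2}$. For the $k$th smallest
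element with $k/n\to p\in(0,1/2)$, it is
$n+k+(\pi+o(1))(p(1-p)n\ln n)^{1/2}$. Thus the remainder $O(n^{1/2})$ announced
by Floyd and Rivest is attainable for the median, but for no other fixed
interior quantile. More generally, we find the optimal remainder up to a
constant factor for all $2\le k\le\lceil n/2\rceil$, and up to a factor
$1+o(1)$ whenever $k$ grows faster than $\ln n\,(\ln\ln\ln n)^2$.
\end{abstract}

\begin{quotation}
\noindent\textbf{Key words.} Selection, medians, randomized algorithms,
lower bounds, average-case complexity.
\end{quotation}

\section{Introduction}
\label{s:intro}
In the \emph{selection problem} we are given $n$ elements
$X:=\{x_1,\ldots,x_n\}$ of a totally ordered set and a rank $k$, and must
identify the \emph{$k$th smallest} element by pairwise comparisons. Let
$V(n,k)$ be the least possible average number of comparisons when the elements
are distinct and all their orderings are equally likely. Equivalently, $V(n,k)$
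is the least expected cost, on its worst input, of a randomized algorithm that
never errs. By symmetry we may take $k\le\lceil n/2\rceil$. The case
$k=\lceil n/2\rceil$ is that of the \emph{median}, and $V(n,1)=n-1$.

Deterministic selection takes linear time in the worst case \cite{BFPRT}, but
for the median even the leading constant is unknown. It lies between
$2+\epsilon$ \cite{DZ01} and $2.95$ \cite{DZ99}.

For the average case the leading term is known, and the question concerns the
remainder $V(n,k)-n-k$. Cunto and Munro \cite{CM} proved that
$V(n,k)\ge n+k-O(1)$. Floyd and Rivest \cite{FR} announced the remainder
$O(n^{1/2})$ for a version of their algorithm \textsc{Select}, but their
analysis has gaps; see \cite{PRT} and \cite[Ex.\ 5.3.3--24]{Knu}. Kiwiel
\cite[Thm 4.1]{Kiw02} established the remainder $O(n^{2/3}\ln^{1/3}n)$ for the
basic version of \textsc{Select} (see also \cite{Kiw05}). The best general
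upper bound known to us is $O(n^{1/2}\ln^{1/2}n)$. It appears in
\cite[Eq.\ (5.3.3.16)]{Knu}, and Kiwiel \cite{Kiw04} proved it for
\textsc{Select} with nested samples. For \emph{fixed} $k\ge2$ the remainder has
order $\ln\ln n$, by the results of Matula \cite{Mat} and Yao and Yao
\cite{YY}.

Our aim is to close the gap between the upper and lower bounds. We prove that
\begin{align}
V(n,\lceil n/2\rceil)&=\tfrac32n+(1+o(1))\sqrt{\pi n/2},\label{median}\\
V(n,k)&=n+k+(\pi+o(1))\sqrt{p(1-p)\,n\ln n}
\quad\text{if }k/n\to p\in(0,\tfrac12).\label{quantile}
\end{align}
Both are instances of the formula $V(n,k)=n+k+(1+o(1))\Psi$, where $\Psi$ is
the Gaussian integral \eqref{Psi}. The formula holds whenever
$k/(\ln n\,(\ln\ln\ln n)^2)\to\infty$, so it also covers the transition between
\eqref{median} and \eqref{quantile}. Moreover, for large $n$ we obtain the
order of the remainder at every rank:
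\begin{equation}
V(n,k)-n-k\asymp
\begin{cases}
\ln n\,\ln\Bigl(1+\dfrac{k\ln\ln n}{\ln n}\Bigr),&2\le k\le\ln n,\\[2ex]
\ln n\,\ln\ln\ln n+\sqrt{k\ln\Bigl(2+\dfrac{n+1-2k}{\sqrt n}\Bigr)},
&\ln n\le k\le\lceil n/2\rceil.
\end{cases}
\label{order}
\end{equation}
The lower bounds apply to all comparison algorithms. The upper bounds hold also
when equal elements occur.

These results have a simple interpretation. Suppose that an element is first
compared with a pivot whose rank turns out to be about $k+y$. The element then
costs about $1+(k+2|y|)/n$ comparisons on average, plus a penalty of about
$(n-2k)/n$ if $y<0$. The penalty forces a safety margin in the choice of the
pivot, which causes the logarithm in \eqref{quantile}. At the median the
penalty disappears. Our main algorithm chooses a nearly best first pivot for
each element, and postpones the second comparisons until the required rank has
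been located accurately. The lower bound refines the charging argument of
\cite{CM} to show that nothing better is possible.

The algorithms are stated in \S\ref{s:alg}, and probabilistic estimates are
collected in \S\ref{s:prelim}. Upper bounds are derived in \S\ref{s:upper}.
Lower bounds for large and small ranks occupy \S\ref{s:large} and
\S\ref{s:small}. They are combined into the main theorem in \S\ref{s:main}.

We write $\one[\mathcal A]$ for the indicator of an event,
$\E[\xi;\mathcal A]:=\E(\xi\one[\mathcal A])$, and $Z$ for a standard normal
variable. The relation $f\asymp g$ means that $f=O(g)$ and $g=O(f)$. Limits are
taken as $n\to\infty$ along an arbitrary sequence of pairs $(n,k)$, and $n$ is
always assumed large. Throughout,
\begin{equation}
L:=\ln n,\quad p:=k/n,\quad \Delta:=n+1-2k,\quad
\sigma:=\sqrt{k(1-p)},\quad \lambda:=\Delta/\sigma .
\label{notation}
\end{equation}

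\section{The algorithms \textsc{Sift} and \textsc{Ladder}}
\label{s:alg}
We break ties by the original positions of the elements, which needs no extra
comparisons, and shuffle the input randomly. In the analysis we may therefore
take $x_1,\ldots,x_n$ to be independent and uniform on $(0,1)$. Their sorted
values are $x_1^*<\cdots<x_n^*$. By \textsc{Pick} we mean the algorithm of
\cite{BFPRT}, which selects an element of given rank from $m$ elements, and
partitions them about it, in $O(m)$ comparisons in the worst case.

The first algorithm finds two order statistics, of ranks $i\le k$; here any
$k\le n$ is allowed. For $\mu>0$ let $g(\mu)$ be the positive solution of
$g\ln(1+g/\mu)=10L$.

\begin{algorithm}
\label{a:sift}
\textsc{Sift}$(X,i,k)$ (Finds $x_i^*$ and $x_k^*$ and partitions $X$ about
them.)

\step1{Initiation}
Set $q:=\min\{k,\lceil L\rceil\}$, $\bar l:=\lceil\log_2\max\{k,L\}\rceil$ and
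$s:=\lfloor n2^{-\bar l}/(2q)\rfloor$. Let $T$ consist of the last $2qs$
elements. For $0\le l\le\bar l$ let $S_l$ consist of the first
$n_l:=\lfloor(n-|T|)2^{-l}\rfloor$ elements, and let $S_{\bar l+1}:=\emptyset$.
Put $g_l:=g(k2^{-l})$ and
\[
i_l:=\max\{\lfloor in_l/n-g_l\rfloor,0\},\qquad
k_l:=\min\{\lceil kn_l/n+g_l\rceil,k\}.
\]
Denote by $u_l$ and $v_l$ the (as yet unknown) elements of ranks $i_l$ and
$k_l$ in $S_l$, with $u_l:=-\infty$ if $i_l=0$ and $v_l:=\infty$ if $k_l>n_l$.

\step2{Tournaments}
Set $u:=-\infty$. If $s=0$, set $v:=\infty$. Otherwise split $T$ into $2q$
groups of size $s$, find the minimum of each by a balanced knockout tournament,
and use \textsc{Pick} to set $v$ to the $q$th smallest of these minima.

\step3{Doubling}
For $l=\bar l,\ldots,0$ do the following. Compare each
$x\in S_l\setminus S_{l+1}$ with $v$, and then with $u$ if $x<v$, so as to
maintain $A:=\{x\in S_l:x<u\}$ and $M:=\{x\in S_l:u\le x\le v\}$. If $l\ge1$,
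the sizes of $A$ and $M$ show whether $u_l\in M$. If so, extract it by
\textsc{Pick} and set $u:=u_l$. Likewise set $v:=v_l$ if $v_l\in M$. Update $A$
and $M$.

\step4{Replays}
In each group, while there is a minimum and it is at most $v$, remove it, add
it to $A$ or $M$ after a comparison with $u$, and replay its matches to find
the next minimum.

\step5{Completion}
If $|A|<i$ and $k\le|A|+|M|$, finish by applying \textsc{Pick} to $M$.
Otherwise apply it to $X$.
\end{algorithm}

The second algorithm is intended for $k\le\lceil n/2\rceil$ with $\kappa:=k/L$
large. For $1\le r\le t<n$, let $R_{t,r}$ be the $r$th smallest member of a
uniformly random $t$-subset of $\{1,\ldots,n-1\}$. Define the \emph{pivot
error} and the \emph{loss function} by
\begin{equation}
Y_{t,r}:=R_{t,r}-k+\tfrac12,\qquad \ell(y):=2|y|+\Delta\one[y<0].
\label{loss}
\end{equation}
Let $r_t$ minimize $\E\ell(Y_{t,r})$ subject to $|r-pt|\le4\sqrt{ptL}$. These
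numbers do not depend on the input.

\begin{algorithm}
\label{a:ladder}
\textsc{Ladder}$(X,k)$ (Finds $x_k^*$.)

\step1{Pivot selection}
Set $a:=\lceil L\kappa^{1/4}\rceil$, $b:=\lceil\kappa^{1/5}\rceil$ and
$m:=\lceil n/b\rceil$. For $-b\le i\le b$ let $w_i$ be the element of rank
$\rho_i:=\lceil pm\rceil+ia$ in the sample $\{x_1,\ldots,x_m\}$. Find $w_{-b}$
and $w_b$ by applying \textsc{Sift} to the sample. Find the other $w_i$, and
partition the sample about them, by repeatedly halving the range of $i$ with
\textsc{Pick}.

\step2{First pass}
Let $a_t:=at/m$. The rank of $w_i$ among $x_1,\ldots,x_t$ is estimated by
\begin{equation}
\hat F_t(i):=\frac{t\rho_i}m+
\sum_{j=m}^{t-1}\Bigl(\one[x_{j+1}<w_{i_j}]-\frac{\rho_{i_j}}m\Bigr).
\label{estimate}
\end{equation}
For $t=m,\ldots,n-1$, let $i_t$ be the least $i$ with
$\hat F_t(i)\ge r_t+a_t/4$ (or $b$ if there is none), and compare $x_{t+1}$
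with $w_{i_t}$.

\step3{Second pass}
Let $c$ minimize $|\hat F_n(c)-k|$ over $|c|<b$. Set $u:=w_{c-1}$ and
$v:=w_{c+1}$. To \emph{place} $x=x_{t+1}$ means to find its position relative
to $u$ and $v$ as follows. Nothing is done if $x<w_{i_t}\le u$ or
$x>w_{i_t}\ge v$. Otherwise $x$ is compared first with $u$ if $x<w_{i_t}$,
first with $v$ if $x>w_{i_t}$, and then with the other pivot if necessary.
Place all $x_{t+1}$ with $i_t\ne c$, and compare those lying between $u$ and
$v$ with $w_c$.

\step4{Deferred elements}
The rank of $w_c$ in $X$ is now known. Return $w_c$ if this rank is $k$. Set
$u:=w_c$ if it is smaller, and $v:=w_c$ if it is larger. Place all $x_{t+1}$
with $i_t=c$.

\step5{Completion}
If the counts show that $u<x_k^*<v$, apply \textsc{Pick} to the elements
between $u$ and $v$. Otherwise apply it to $X$.
\end{algorithm}

\begin{remarks}
(a) Both algorithms are always correct, since their last steps rely on exact
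counts.

(b) \textsc{Sift} combines nested samples, as in \cite[\S2.3]{FR},
\cite[Ex.\ 5.3.3--24]{Knu} and \cite{Kiw04}, with initial tournaments in the
spirit of \cite{Mat}. Its rank gaps follow the Poisson tail when the expected
sample rank is small.

(c) Partitioning about one pivot at a time is familiar from \cite{FR489,MR}.
In \textsc{Ladder} the pivot is corrected after each comparison, much as in
stochastic approximation \cite{RM}. Step 4 is needed because the estimates do
not reveal on which side of $x_k^*$ the pivot $w_c$ lies.
\end{remarks}

\section{Preliminary analysis}
\label{s:prelim}
\subsection{Sampling deviations}
We use two standard facts. Both apply to hypergeometric variables, since these
are distributed as sums of independent Bernoulli variables \cite{VM}. The first
is a weak form of Freedman's inequality \cite{Fre}.

\begin{fact}
\label{f:tail}
Let $\xi$ be a sum of martingale differences of modulus at most $1$, whose
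conditional variances add up to at most $\mu$. Then
$\Prob[|\xi|\ge g]\le2\exp(-\frac g2\ln(1+g/\mu))$ for all $g>0$.
\end{fact}

In particular, $\Prob[|\xi|\ge g(\mu)]\le2n^{-5}$. The definition of $g(\mu)$
gives
\begin{equation}
g(\mu)=O(\sqrt{\mu L})\ \text{ if }\mu\ge L,\qquad
g(\mu)=O\bigl(L/\ln(2L/\mu)\bigr)\ \text{ if }\mu\le L.
\label{gap}
\end{equation}
The second fact comprises the central limit theorem and Kolmogorov's
exponential bounds \cite[Thm 5.2.2]{Sto}.

\begin{fact}
\label{f:clt}
Let $\xi$ be a sum of independent Bernoulli variables with $\var\xi\to\infty$,
and let $\xi':=(\xi-\E\xi)/\sqrt{\var\xi}$. Then $\xi'\to Z$ in distribution.
If $x\to\infty$ and $x^2=o(\var\xi)$, then $\ln\Prob[\xi'\ge x]\sim-x^2/2$.
\end{fact}

We also recall the moments of the order statistics of a random subset:
\begin{equation}
\E R_{t,r}=\frac{rn}{t+1},\qquad
\var R_{t,r}=\frac{r(t+1-r)n(n-1-t)}{(t+1)^2(t+2)}\le\frac{rn^2}{(t+1)^2}.
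\label{moments}
\end{equation}

\subsection{The two remainder terms}
Let $\omega(s):=\sqrt{(1-s)/s}$ and
$\psi(\lambda):=\inf_{\alpha\in\mathbb R}
\{2\E|\alpha+Z|+\lambda\Prob[\alpha+Z<0]\}$. The remainder for large ranks will
be
\begin{equation}
\Psi:=\int_0^1\inf_{\mu\in\mathbb R}\E\,\ell\bigl(\mu+\sigma\omega(s)Z\bigr)\,ds
=\sigma H(\lambda),\qquad
H(\lambda):=\int_0^1\omega(s)\,\psi\Bigl(\frac\lambda{\omega(s)}\Bigr)ds.
\label{Psi}
\end{equation}
The functions $\psi$ and $H$ are nondecreasing and $1$-Lipschitz. We have
$\psi(0)=2\sqrt{2/\pi}$, and the normal tail estimate gives
$\psi(\lambda)\sim2\sqrt{2\ln\lambda}$ as $\lambda\to\infty$. Since
$\int_0^1\omega(s)\,ds=\pi/2$, dominated convergence yields
\begin{equation}
H(0)=\sqrt{2\pi},\qquad H(\lambda)\sim\pi\sqrt{2\ln\lambda}\quad
(\lambda\to\infty).
\label{H}
\end{equation}
Thus $\Psi\asymp\sigma z$, where $z:=\sqrt{2\ln(e+\lambda)}$. In particular,
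\begin{equation}
\Psi\asymp\sqrt{kL}\ \text{ if }k\le n/3,\qquad
\Psi\asymp\sqrt{n\ln(2+\Delta/\sqrt n)}\ \text{ if }n/3<k\le\lceil n/2\rceil.
\label{Psiorder}
\end{equation}

The remainder for small ranks will be
\begin{equation}
\Lambda:=L\ln\bigl(1+(k_0/L)\ln L\bigr)\quad\text{with}\quad k_0:=\min\{k,L\}.
\label{Lambda}
\end{equation}
The number $\min\{k_0,L/u\}$ lies between $k_0L/(L+k_0u)$ and twice that value.
This and the concavity of the logarithm give
\begin{equation}
k_0\ln(1+\ln L)\le\Lambda\le\int_0^{\ln L}\min\{k_0,L/u\}\,du\le2\Lambda .
\label{Lambdaint}
\end{equation}
Hence $k_0=o(\Lambda)$.

\subsection{Pivot errors and expected losses}
In this subsection $k\le\lceil n/2\rceil$ and $k/L\to\infty$. Then
$\sigma^2\asymp k$, $z=o(\sigma)$ and $\Psi=o(k)$. Whenever convenient, here
and in \S\ref{s:large}, we pass to a subsequence on which $\lambda$ has a
finite or infinite limit.

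\begin{lemma}
\label{l:limit}
Let $t/n\to s\in(0,1)$, $\tilde\sigma:=\sigma\omega(s)$ and $\mu:=\E Y_{t,r}$.

{\rm(a)} If $\mu/\tilde\sigma\to\alpha\in[-\infty,\infty]$, then
$Y_{t,r}/\tilde\sigma\to\alpha+Z$ in distribution.

{\rm(b)} If $\lambda\to\infty$ and $\mu/(z\tilde\sigma)\to\alpha\in(0,\infty)$,
then $\Prob[Y_{t,r}<0]=\lambda^{-\alpha^2+o(1)}$.

\noindent
In both cases $\var Y_{t,r}=O(\sigma^2)$ when $\alpha$ is finite.
\end{lemma}
\begin{proof}
For an integer $y=O(\sigma)$, let $\xi$ count the members of the random subset
that are at most $k-1+y$. Then $Y_{t,r}<y$ iff $\xi\ge r$. The variable $\xi$ is
hypergeometric, with
\[
r-\E\xi=(\mu-y)t/n+O(1),\qquad \var\xi\sim s(1-s)\sigma^2=(s\tilde\sigma)^2.
\]
For finite $\alpha$ apply Fact \ref{f:clt} and \eqref{moments}. The infinite
cases follow because $Y_{t,r}$ increases with $r$, and consecutive values of $r$
change $\mu$ by $O(1)$.
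\end{proof}

\begin{lemma}
\label{l:loss}
{\rm(a)} If $pm/L\to\infty$, then
$\frac1n\sum_{t=m}^{n-1}\E\ell(Y_{t,r_t})\le(1+o(1))\Psi$.

{\rm(b)} Let $\ell_W(y):=2\min\{|y|,W\}+\Delta\one[y<0]$. If $W/\Psi\to\infty$,
then
\[
\frac1n\sum_{t=1}^{n-1}\min_r\E\ell_W(Y_{t,r})\ge(1-o(1))\Psi.
\]

{\rm(c)} If $A=o(\sigma)$, then
$\frac1n\sum_{t=1}^{n-1}\max_r\Prob[|Y_{t,r}|\le A]\to0$.
\end{lemma}
\begin{proof}
Write the sums as integrals over $s\in(0,1)$, with $t=\lfloor sn\rfloor$, and
first fix $s$.

Suppose $\lambda$ has a finite limit. By Lemma \ref{l:limit}(a) and the
variance bound, choosing $\mu\sim\alpha\tilde\sigma$ with $\alpha$ nearly
optimal shows that
$\E\ell(Y_{t,r_t})\le(1+o(1))\tilde\sigma\psi(\lambda/\omega(s))$. Conversely,
for any choice of $r$ we may assume that $\mu/\tilde\sigma$ converges in
$[-\infty,\infty]$. Lemma \ref{l:limit}(a) and Fatou's lemma then give
$\E\ell_W(Y_{t,r})\ge(1-o(1))\tilde\sigma\psi(\lambda/\omega(s))$.

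Suppose $\lambda\to\infty$, and fix a small $\delta>0$. If
$\mu\sim(1+\delta)z\tilde\sigma$, Lemma \ref{l:limit}(b) gives
$\Delta\Prob[Y_{t,r}<0]=o(\sigma)$, so
$\E\ell(Y_{t,r})\sim2(1+\delta)z\tilde\sigma$. Conversely, if
$\mu\le(1-\delta)z\tilde\sigma$, the same lemma and monotonicity in $r$ give
$\Delta\Prob[Y_{t,r}<0]/(z\sigma)\to\infty$. If
$\mu>(1-\delta)z\tilde\sigma$, Chebyshev's inequality and monotonicity give
$Y_{t,r}\ge(1-2\delta)z\tilde\sigma$ with probability $1-o(1)$. Since
$\tilde\sigma\psi(\lambda/\omega(s))\sim2z\tilde\sigma$, we get the same two
pointwise bounds as before. The ranks used for the upper bounds satisfy the
constraint defining $r_t$, because $z^2\le(2+o(1))L$.

Now (b) follows from Fatou's lemma. For (a) we need an integrable majorant. For
$t\ge m$ take the admissible rank $r:=\lceil pt+2z\sqrt{pt}\rceil$. Fact
\ref{f:tail} gives $\Prob[Y_{t,r}<0]\le e^{-z^2/2}$, so
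$\Delta\Prob[Y_{t,r}<0]\le\sigma$. By \eqref{moments},
$\E|Y_{t,r}|=O(z\sigma\sqrt{n/t})$. Hence
$\E\ell(Y_{t,r_t})/\Psi=O(s^{-1/2})$, as required. Finally, (c) follows from
Lemma \ref{l:limit}(a) by bounded convergence.
\end{proof}

\section{Analysis of the algorithms}
\label{s:upper}
\subsection{The cost of \textsc{Sift}}
\begin{theorem}
\label{t:sift}
For $1\le i\le k\le n$, the expected number of comparisons made by
\textsc{Sift} is at most
$n+k+O\bigl(k-i+\min\{k,\sqrt{kL}\}+\Lambda\bigr)$.
\end{theorem}
\begin{proof}
Let $\mathcal G$ be the event that Step 2 produces $v\ge x_k^*$, and that
$u_l\le x_i^*$ and $v_l\ge x_k^*$ for $1\le l\le\bar l$.

If $v_l<x_k^*$, then $S_l$ contains $k_l$ of the $k-1$ smallest elements. This
is impossible if $k_l=k$, and otherwise has probability at most $2n^{-5}$ by
Fact \ref{f:tail}. If $u_l>x_i^*$, then $S_l$ contains fewer than $i_l$ of the
$i$ smallest elements, and the same bound applies. If Step 2 gives $v<x_k^*$,
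then $T$ contains $q$ of the $k-1$ smallest elements. This is impossible if
$q=k$, and otherwise has probability at most
$(k|T|/n)^q/q!\le1/q!\le n^{-5}$. The algorithm always makes $O(nL)$
comparisons, so the complement of $\mathcal G$ contributes $o(1)$ to the
expected cost.

On $\mathcal G$, iteration $l\ge1$ of Step 3 ends with
$u_l\le u\le x_i^*\le x_k^*\le v\le v_l$. We bound the costs on $\mathcal G$ in
terms of $u_l$ and $v_l$, and then take unconditional expectations.

Step 2 and the first comparisons of the elements in Step 3 together cost
$n+O(q)$. For $s\ge1$, each group minimum has mean $1/(s+1)$, and the initial
$v$ is at most $1/q$ times their sum. Hence the expected number of elements of
$S_{\bar l}$ below this $v$ is at most $2n_{\bar l}/(s+1)\le4q$. The last bound
also holds for $s=0$. So the rest of iteration $\bar l$ costs $O(q)$ on
average.

For $1\le l\le\bar l$, the set $S_{l-1}\setminus S_l$ has at most $n_l+1$
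elements. Each falls into any given gap of $S_l$ with probability $1/(n_l+1)$.
Thus the expected number of them below $v_l$, which bounds their comparisons
with $u$, is at most
\[
k_l\le k2^{-l}+\min\{k,g_l+1\}.
\]
The remaining work on $M$ is linear in $|S_{l-1}\cap[u_l,v_l]|$. The mean of
this size is at most $2(k_l-i_l)+1$, and
\[
k_l-i_l\le(k-i)2^{-l}+\min\{k,2g_l+2\}.
\]
The expected number of elements of $T$ below $v_1$ is at most
$|T|k/(n_1+1)=O(k_0/L)$. Each removal in Step 4 costs $O(L)$, so that step and
the elements it adds to $M$ cost $O(q)$ on average.

Altogether the expected cost is at most
\[
n+k+O\Bigl(k-i+q+\sum_{l=1}^{\bar l}\min\{k,g_l+1\}\Bigr).
\]
By \eqref{gap}, the levels with $k2^{-l}\ge L$ contribute $O(\sqrt{kL})$ to the
sum, and they exist only if $k\ge L$. There are $O(\ln L)$ other levels. The
$j$th of them has $k2^{-l}\le L2^{1-j}$ and contributes $O(\min\{k_0,L/j\})$.
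Now apply \eqref{Lambdaint}.
\end{proof}

\subsection{The cost of \textsc{Ladder}}
Assume $\kappa=k/L\to\infty$. The parameters of Step 1 satisfy
\begin{equation}
pm\sim L\kappa^{4/5},\quad ab\sim L\kappa^{9/20},\quad
\sqrt{pmL}=o(ab),\quad \sqrt{abL}=o(a).
\label{scales}
\end{equation}
Let $F_t(i)$ be the true rank of $w_i$ among $x_1,\ldots,x_t$.

\begin{lemma}
\label{l:track}
With probability $1-O(n^{-3})$ we have
\begin{gather}
r_t\le F_t(i_t)\le r_t+3a_t/2\quad\text{for all }m\le t<n,\label{track1}\\
F_n(c-1)<k<F_n(c+1)\le F_n(c-1)+3ab.\label{track2}
\end{gather}
\end{lemma}
\begin{proof}
We apply Fact \ref{f:tail} $O(n^2)$ times, each time excluding an event of
probability $O(n^{-5})$. Applied to binomial counts, it shows that the $\rho$th
smallest of $m$ uniform variables is $\rho/m+O(\sqrt{\rho L}/m)$ for
$\rho\ge L$. For $i>j$, the difference $w_i-w_j$ is distributed as the
$(\rho_i-\rho_j)$th smallest. Hence, for all $i$ and $j$,
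\begin{equation}
w_0=p+O(\sqrt{pmL}/m),\qquad
w_i-w_j=(\rho_i-\rho_j)/m+O(\sqrt{abL}/m).
\label{spacing}
\end{equation}
Condition on such a sample. By \eqref{estimate},
\[
F_t(i)-\hat F_t(i)=\sum_{j=m}^{t-1}
\Bigl(\one[x_{j+1}<w_i]-\one[x_{j+1}<w_{i_j}]-\frac{\rho_i-\rho_{i_j}}m\Bigr).
\]
Given the past, each term has mean $O(\sqrt{abL}/m)$ and variance $O(ab/m)$,
and differs from its mean by at most $1$. Therefore the sum is
$O((t/m)\sqrt{abL})$. By \eqref{scales},
\begin{equation}
|F_t(i)-\hat F_t(i)|\le a_t/4\qquad(m\le t\le n,\ |i|\le b).
\label{accuracy}
\end{equation}
Also $F_t(0)-\rho_0$ is binomial with parameters $t-m$ and $w_0$, so
$F_t(0)=pt+O((t/m)\sqrt{pmL})=pt+o(ba_t)$. Consequently
$\hat F_t(0)=r_t+o(ba_t)$ for $t<n$, and $\hat F_n(0)=k+o(ba_n)$.

Since $\hat F_t(i)=\hat F_t(0)+ia_t$, the indices $i_t$ and $c$ lie strictly
inside their ranges. Thus $0\le\hat F_t(i_t)-r_t-a_t/4<a_t$ and
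$|\hat F_n(c)-k|\le a_n/2$. Both claims now follow from \eqref{accuracy} and
$a_n\le ab$.
\end{proof}

\begin{theorem}
\label{t:ladder}
If $k\le\lceil n/2\rceil$ and $k/L\to\infty$, the expected number of
comparisons made by \textsc{Ladder} is at most
$n+k+(1+o(1))\Psi+O(L\ln\ln L)$.
\end{theorem}
\begin{proof}
By Theorem \ref{t:sift} and \eqref{scales}, Step 1 costs at most
$(1+p)m+O(ab\ln b+L\ln\ln L)$ on average. Step 2 costs $n-m$. Steps 3--5 always
cost $O(n)$, so we need only bound them on the event of Lemma \ref{l:track}. On
this event, Step 5 and all the work of Steps 3--4 on elements between $w_{c-1}$
and $w_{c+1}$ cost $O(ab)$.

Fix $t$, and write $x:=x_{t+1}$ and $y:=w_{i_t}$. Let $R$ be the rank of $y$ in
$X\setminus\{x\}$, let $Y_t:=R-k+\frac12$, and put
\[
c_t:=\begin{cases}
\one[x<y]+\one[x_k^*\le x<y]&\text{if }Y_t>0,\\
\one[x>y]+\one[y<x\le x_k^*]&\text{if }Y_t<0.
\end{cases}
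\]
We claim that placing $x$ costs at most $c_t$ if $x\notin(w_{c-1},w_{c+1})$. If
$Y_t>0$, then $y\ge x_k^*$. In the case of equality, $y=w_c$ and $x$ is never
placed. Otherwise $y\ge v$ when $x$ is placed, thanks to Step 4. The cost is
then $0$ for $x>y$, $1$ for $x<w_{c-1}$, and $2$ for $w_{c+1}<x<y$. The case
$Y_t<0$ is symmetric.

The relative order of $X\setminus\{x\}$ determines $R$, and the rank of $x$ is
uniform and independent of that order. So the conditional mean of $nc_t$ is
$R+(R-k+1)$ if $Y_t>0$, and $(n-R)+(k-R)$ if $Y_t<0$. Both expressions equal
$k+\ell(Y_t)$. Hence
\[
\E c_t=p+\E\ell(Y_t)/n.
\]

The ranks of $x_1,\ldots,x_t$ in $X\setminus\{x\}$ form a random $t$-subset,
for which $Y_t=Y_{t,F_t(i_t)}$. With $r':=\lfloor r_t+3a_t/2\rfloor$,
\eqref{track1} implies
\[
\ell(Y_t)\le\ell(Y_{t,r_t})+2(Y_{t,r'}-Y_{t,r_t}).
\]
The last term has mean $O(a_tn/t)=O(ab)$ by \eqref{moments}, and
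$\ell(Y_t)=O(n)$ always. Adding up, we bound the expected total cost by
\[
n+k+\frac1n\sum_{t=m}^{n-1}\E\ell(Y_{t,r_t})+O(ab\ln b+L\ln\ln L).
\]
Here $ab\ln b=O(L\kappa^{9/20}\ln\kappa)=o(\Psi)$ in both cases of
\eqref{Psiorder}. Lemma \ref{l:loss}(a) completes the proof.
\end{proof}

\section{Lower bounds for large ranks}
\label{s:large}
Fix a deterministic selection algorithm that never repeats a comparison. Its
input is a uniformly random permutation, $2\le k\le\lceil n/2\rceil$, and $C$
is the number of comparisons. Elements not yet compared are interchangeable, so
we may assume that they enter the computation in the order $x_1,x_2,\ldots$\,.

The \emph{offset} $d(x)$ of an element is its rank minus $k$. The element is
\emph{low}, the \emph{target}, or \emph{high} according as $d(x)<0$, $d(x)=0$
or $d(x)>0$. Elements that have been compared are \emph{opponents}. A
\emph{straddle} is a comparison of a low element with a high one.

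To \emph{move} an element is to change its rank while keeping the relative
order of the others. Moving the element with one given offset to another given
offset is a bijection on inputs. If the moved element passes none of the
opponents it has met before some moment, then the computation is unchanged up
to that moment, including the choice of the next pair to be compared.

\subsection{Charging comparisons}
We start from the charging method of \cite{CM} and \cite[Ex.\ 5.3.3--25]{Knu}.
Order the offsets by increasing \emph{remoteness} as $0,1,-1,2,-2,\ldots$\,.
Each comparison is \emph{charged} to its more remote, or \emph{outer}, element.
The other element is \emph{inner}. A charge is \emph{useful} if it is not a
straddle. Every element except the target receives a useful charge, since
otherwise we could move it just across the target without affecting the
computation.

Let $U$ count the elements with $|d|<k$ whose first charge is a straddle. Set
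aside these $U$ charges and the first useful charge of each element. Call all
other charges \emph{surplus}, and let $D$ be their number. Then
\begin{equation}
C=n-1+U+D.
\label{count}
\end{equation}

Call a straddle \emph{open} if its inner element has no earlier opponent lying
between the two elements compared. Let $B$ be the number of open straddles. Our
first task is to show that these are paid for by surplus charges.

\begin{lemma}
\label{l:open}
$\E B\le8\E D+4$.
\end{lemma}
\begin{proof}
At most $D$ open straddles are surplus. Any other one is the first charge to
its outer element $y$. Let $x$ be its inner element and $j:=|d(y)|$. At most
four such straddles have $j\le2$, so suppose $j\ge3$. Let $J$ be the set of
offsets no more remote than $d(y)$. It is $[-j,j]$ if $y$ is low, and $[1-j,j]$
if $y$ is high. No earlier opponent of $y$ has its offset in $J$.

First, suppose $x$ has an earlier opponent in $J$. Exchange the ranks of $x$
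and $y$. Neither has met an element between them, so the same comparison is
reached. It is now a straddle charged to $x$, and not the first charge to $x$.
Hence it is surplus. This map on pairs (input, comparison) is injective, so
these straddles contribute at most $\E D$.

Next, suppose neither element has an earlier opponent in $J$. Denote the
smaller of the two by $u$ and the larger by $v$, and let
$i:=\min\{|d(x)|,j-2\}$. Move them within $J$ to form two inputs:
\[
\pi^+:\quad d(u)=i,\ d(v)=\max J;\qquad\qquad
\pi^-:\quad d(u)=\min J,\ d(v)=-i.
\]
Both inputs reach the comparison of $u$ with $v$. In $\pi^+$ it is the first
charge to $v$, in $\pi^-$ it is the first charge to $u$, and in both it is
useful.

Let $J'$ be the set of the other elements with offsets in $J$. We call one pair
\emph{special}: $v$ and the smallest element of $J'$ if $J=[-j,j]$, or $u$ and
the largest element of $J'$ if $J=[1-j,j]$. Since $i\le j-2$, the special pair
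is ordered in the same way in $\pi^+$ and $\pi^-$. So the two computations
agree until the first nonspecial comparison of $u$ or $v$ with an element of
$J'$. Such a comparison occurs, because $u$ needs a useful charge in $\pi^+$.
If it involves $v$, then in $\pi^+$ it is charged to $v$ and is surplus. If it
involves $u$, then in $\pi^-$ it is charged to $u$ and is surplus.

This map to pairs (input, surplus charge) is at most six-to-one. Indeed, the
charged element and its first charge identify $u$ and $v$. There are then at
most two choices for $J$ and three for $|d(x)|$, and these determine the
original input. Thus the last class contributes at most $6\E D$.
\end{proof}

\begin{lemma}
\label{l:first}
$\E C\ge n+k-2+\E D-\sqrt{2\E B}$.
\end{lemma}
\begin{proof}
Let $x$ be the target and $1\le j<k$. Let $y$ be the first opponent of $x$ with
$|d(y)|\le j$. It exists because the element with offset $1$ receives a useful
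charge. If $d(y)>0$, move $x$ to offset $-j$. If $-j<d(y)<0$, move it to offset
$j$. In either case the comparison with $y$ becomes the first charge to $x$,
and it is a straddle. Call $j$ \emph{exceptional} in the remaining case
$d(y)=-j$, and let $\nu$ count the exceptional $j$. We have shown that
$\E U\ge k-1-\E\nu$.

For an exceptional $j$, moving $x$ to any of the offsets $1,\ldots,j$ makes its
comparison with $y$ an open straddle with inner element $x$. The exceptional
values add up to at least $\nu^2/2$. Hence
$\E B\ge\E\nu^2/2\ge(\E\nu)^2/2$. Now use \eqref{count}.
\end{proof}

\subsection{The first opponent of the target}
Let $x=x_{t+1}$ be the target, so that $t$ is uniform on $\{0,\ldots,n-1\}$.
Let $y$ be its first opponent. Define $Y$ as the rank of $y$ in
$X\setminus\{x\}$ minus $k-\frac12$; thus $|Y|=|d(y)|-\frac12$.

Condition on $t\ge1$ and on the relative order of $x_1,\ldots,x_t$. This
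determines the computation up to the choice of $y$, whereas the ranks of these
$t$ elements in $X\setminus\{x\}$ still form a uniformly random subset. If $y$
is the $r$th smallest of them, $Y$ is distributed as $Y_{t,r}$. Otherwise
$y=x_{t+2}$ has a uniform rank, which amounts to choosing $r$ uniformly.
Therefore
\begin{equation}
\text{given $t\ge1$, the law of $Y$ is a mixture of the laws of
$Y_{t,1},\ldots,Y_{t,t}$.}
\label{mixture}
\end{equation}

Let $\mathcal R$ be the event that $y$ is \emph{resolved}, i.e., that it
receives a useful charge before it meets $x$.

\begin{lemma}
\label{l:pivot}
{\rm(a)} $\E\min\{|Y|,k\}\le\E B+1$.

{\rm(b)} $\E D\ge\Delta\Prob[Y<0]+2\E[\min\{|Y|,k-\frac12\};\mathcal R]$.
\end{lemma}
\begin{proof}
Wherever we move $x$, its first opponent remains $y$. Put
$j:=\min\{|d(y)|,k\}$.

(a) Move $x$ to any of the $j-1$ offsets of modulus less than $j$ and of sign
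opposite to that of $d(y)$. Its first comparison becomes an open straddle with
inner element $x$.

(b) If $y$ is low, move $x$ to any of the $\Delta$ offsets $k,\ldots,n-k$. Its
first comparison becomes a surplus charge to $x$. If $\mathcal R$ occurs, move
$x$ to any of the $2j-1=2\min\{|Y|,k-\frac12\}$ offsets of modulus less than
$j$. The earlier useful charge to $y$ remains useful, so the comparison becomes
a surplus charge to $y$. Both maps are injective. Their images are disjoint,
since only the first one produces first charges.
\end{proof}

In view of Lemma \ref{l:loss}(b), it remains to prove that an efficient
algorithm has $\Prob[\mathcal R]\to1$.

\subsection{Unresolved pivots}
The \emph{bracket} of an element at a given moment is the interval between its
nearest earlier opponents below and above it. Either end may be missing. The
next lemma says that, near the median, an efficient algorithm creates few
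narrow brackets around the target before it has seen almost all the input.

\begin{lemma}
\label{l:bracket}
Suppose $\lambda=O(1)$ and $\E D=O(\sigma)$. Fix $s\in(0,1)$ and $K>0$, and let
$\tau:=\lfloor sn\rfloor$. Call a comparison \emph{early} if it precedes the
first comparison of $x_{\tau+1}$. Then the expected number of elements whose
bracket after the early comparisons has two ends with $|d|\le K\sigma$ is
$o(\sigma)$.
\end{lemma}
\begin{proof}
Here $\sigma\asymp\sqrt n$. For $v\in S:=\{x_1,\ldots,x_\tau\}$, let $e(v)$ be
the rank of $v$ in $S$ minus $p\tau$. The relative order of $S$ determines $e$
and the early comparisons. It is independent of the set of offsets occupied by
$S$. Let $\zeta:=|\{v\in S:d(v)\le0\}|-p\tau$. By Fact \ref{f:clt},
$\zeta/\sigma$ has a nondegenerate normal limit. An element $v\in S$ is low if
$e(v)<\zeta$ and high if $e(v)>\zeta$, and
\begin{equation}
|e(v)-\zeta|\le|d(v)|.
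\label{ed}
\end{equation}

Define the \emph{radius} of an element as the larger value of $|e|$ at the ends
of its bracket, or $\infty$ if an end is missing. Radii never increase. Let
$N_K$ count the elements of radius at most $K\sigma$ after the early
comparisons. The number in the lemma is always at most $2K\sigma+1$. By
\eqref{ed}, it is at most $N_{K+K'}$ when $|\zeta|\le K'\sigma$. Since $K'$ may
be large, it suffices to prove $\E N_K=o(\sigma)$ for each fixed $K$.

\emph{Shifting the target.} Call $v\in S$ \emph{central} if
$|e(v)|\le K\sigma$. For a constant $K^*>2K$, let $\mathcal G^+$ be the event
that all central elements are low, and that all elements with $e>K^*\sigma$ are
high and more remote than every central one. Define $\mathcal G^-$
symmetrically. These events depend only on the set of offsets of $S$.

We can choose $K^*$ and $\gamma>0$, depending only on $K$ and $s$, so that
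$\Prob[\mathcal G^\pm]\ge\gamma$ for large $n$. Indeed,
$K\sigma<\zeta<2K\sigma$ has probability at least some $2\gamma>0$. In this
case the central elements are low, and $e>K^*\sigma$ implies
$d>(K^*-2K)\sigma$. By \eqref{moments}, the smallest central element has
$\E|d|=O(\sigma)$. So for large $K^*$ it has $|d|<(K^*-2K)\sigma-1$ with
probability at least $1-\gamma$. The same argument applies to $\mathcal G^-$.

\emph{Large jumps are rare.} For fixed $K'\ge2K^*$, let $J(K,K')$ count the
elements whose radius drops from above $K'\sigma$ to at most $K\sigma$ in one
early comparison. Consider such an element $v$, and suppose that the upper end
of its bracket changes in this comparison. Move $v$ within $S$ to any position
with $K'\sigma/2<e\le K'\sigma$. It stays in its old bracket, so the comparison
is still made. Now $v$ has two central early opponents, namely the two ends
that it had after the jump. On the independent event $\mathcal G^+$ both
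comparisons are straddles charged to $v$, and the later one is surplus.

There are at least $K'\sigma/2-1$ new positions for $v$, and at most
$2K\sigma+1$ old ones. Treating the lower ends in the same way, we get
\[
\gamma\,(K'\sigma/2-1)\,\E J(K,K')\le2(2K\sigma+1)\,\E D.
\]
Hence, for each $K$, $\limsup_n\E J(K,K')/\sigma\to0$ as $K'\to\infty$.

\emph{Many small jumps are costly.} Fix an integer $q\ge2$. Choose
$K=K_0<K_1<\cdots<K_q$ so that $K_1\ge K^*$ and
$\E J(K_j,K_{j+1})\le\sigma/q^2$ for large $n$. Let $v$ be counted by $N_K$ but
by none of the $J(K_j,K_{j+1})$. Then $v$ is central, and its radius visits
every interval $(K_j\sigma,K_{j+1}\sigma]$. So at least $q-1$ elements with
$|e|>K^*\sigma$ become ends of its bracket in early comparisons. Each of these
comparisons is an open straddle with inner element $v$ on the appropriate event
$\mathcal G^\pm$. By independence and Lemma \ref{l:open},
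\[
\gamma\,(q-1)(\E N_K-\sigma/q)\le\E B=O(\sigma).
\]
Since $\gamma$ does not depend on $q$, we conclude that $\E N_K=o(\sigma)$.
\end{proof}

\begin{lemma}
\label{l:resolved}
If $k/L\to\infty$ and $\E D=O(\Psi)$, then $\Prob[\mathcal R]\to1$.
\end{lemma}
\begin{proof}
Condition on the identity of the target $x$, on the computation before $x$
meets $y$, and on the relative order of the other $n-2$ elements. Then $y$ is
uniformly placed within its bracket. So $Y$ is uniform on a set $I$ of
consecutive half-integers. Let $W\le k/2$ be large. If $I\not\subset[-W,W]$, at
least a quarter of $I$ lies outside $(-W/2,W/2)$. Lemmas \ref{l:pivot}(a) and
\ref{l:open} therefore give
\begin{equation}
\Prob\bigl[I\not\subset[-W,W]\bigr]=O(\Psi/W).
\label{tight}
\end{equation}
If $I\subset[-W,W]$, both ends of the bracket exist. If in addition
$\mathcal R$ fails, the lower end is low and the upper end is high. In
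particular, $\min I\le\frac12$.

First, suppose $\lambda\to\infty$. Take
$W:=\min\{\sigma\lambda^{1/4},k/2\}$ and $A:=\sigma\lambda^{-1/4}$. Then
\eqref{tight} is $o(1)$. If $I\subset[-W,W]$ and $\min I\le-A$, the conditional
probability of $Y<0$ is at least $A/(3W)$. By Lemma \ref{l:pivot}(b), this case
has probability at most
\[
\frac{3W}A\cdot\frac{\E D}\Delta=O(z\lambda^{-1/2})=o(1).
\]
There remains the case $-A<\min I\le\frac12$. Given $t$ and the relative order
of $x_1,\ldots,x_t$, the lower end of the bracket is a specified one of these
elements. Hence $\min I-1$ is distributed as some $Y_{t,r}$. Since
$A+1=o(\sigma)$, Lemma \ref{l:loss}(c) shows that this case has probability
$o(1)$ as well.

Next, suppose $\lambda=O(1)$, so that $\Psi\asymp\sigma$. Fix $s$ and $K$. Let
$\mathcal E$ be the event that $\mathcal R$ fails, $t<\lfloor sn\rfloor$ and
$I\subset[-K\sigma,K\sigma]$. On $\mathcal E$, move $x$ to any of the $|d(y)|$
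offsets from $0$ towards $d(y)$, excluding $d(y)$. Its comparison with $y$
becomes the first useful charge to $y$. The ends of the bracket of $y$ are
early opponents, and they keep their offsets, of modulus at most $K\sigma+2$.
An element has only one first useful charge, so the new input and $y$ determine
the original input and the move. Lemma \ref{l:bracket} now gives
$\E[|Y|;\mathcal E]=o(\sigma)$.

Choose $A=o(\sigma)$ with $\E[|Y|;\mathcal E]=o(A)$. By \eqref{mixture} and
Lemma \ref{l:loss}(c), $\Prob[\mathcal E]\le\Prob[|Y|\le A]+o(1)\to0$. Together
with \eqref{tight}, this yields
$\limsup(1-\Prob[\mathcal R])\le1-s+O(1/K)$. Let $s\to1$ and $K\to\infty$.
\end{proof}

\begin{theorem}
\label{t:large}
If $k\le\lceil n/2\rceil$ and $k/L\to\infty$, then
$V(n,k)\ge n+k+(1-o(1))\Psi$.
\end{theorem}
\begin{proof}
Since $\Psi\to\infty$, Lemmas \ref{l:open} and \ref{l:first} reduce the claim
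to $\E D\ge(1-o(1))\Psi$. We may therefore assume $\E D\le\Psi$. By Lemma
\ref{l:resolved}, we can choose $W\le k/2$ with $W/\Psi\to\infty$ and
$W(1-\Prob[\mathcal R])=o(\Psi)$. Lemma \ref{l:pivot}(b) then gives
$\E D\ge\E\ell_W(Y)-o(\Psi)$. Apply \eqref{mixture} and Lemma \ref{l:loss}(b).
\end{proof}

\section{Lower bounds for small ranks}
\label{s:small}
We keep the model of \S\ref{s:large}, but now $2\le k\le L\ln L$. In this range
the very first opponent of the target may say little, because the algorithm can
afford short preliminary tournaments. We look instead at its first opponent of
small rank.

Say that the larger element in a comparison is \emph{beaten}. Let $D'$ count
the comparisons in which a high element is beaten for the second or a later
time. Every high element is beaten in a useful charge. Hence $D'$ is at least
the number of straddles. Counting also the useful charges of the low elements,
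we get
\begin{equation}
C\ge(n-k)+D'+(k-1)=n-1+D'.
\label{countsmall}
\end{equation}
Our goal is $\E D'\ge k+(\frac14-o(1))\Lambda$, so in the following lemmas we
assume
\begin{equation}
\E D'\le k+\Lambda\le2k\ln L.
\label{assume}
\end{equation}

Put $N:=\lceil L^4\rceil$ and $\eta:=(\ln L)/L$. Let $Q$ be the set of the $N$
smallest elements. Each $x\in Q$ eventually meets another element of $Q$. Call
its comparisons before that moment \emph{preliminary}. Let $T$ be their number,
and let $b$ be the least rank of an opponent in them, with $b:=n+1$ if $T=0$.
Moving $x$ within $Q$ changes neither $T$ nor $b$. Thus their distribution is
the same for the elements of all ranks $1,\ldots,N$.

\begin{lemma}
\label{l:entropy}
$\Prob[b<\sqrt n]=O(\eta)$.
\end{lemma}
\begin{proof}
The preliminary comparisons of low elements are straddles. Hence
$(k-1)\E T\le\E D'$, and $\E T\le4\ln L$. Take $x$ to be the minimum, and let
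$\beta$ be the least rank of its opponents so far, initially $n+1$. We estimate
the total decrease of $\ln\beta$ in the preliminary comparisons.

Consider one with an opponent that has already been beaten. Moving $x$ to any
of the $N$ ranks in $Q$ gives a comparison counted by $D'$. So the expected
number of such comparisons is at most $\E D'/N$. They decrease $\ln\beta$ by at
most $\ln(n+1)\E D'/N=o(1)$ on average.

Now consider one with an unbeaten opponent $y$ of rank $j\in(N,\beta)$. It
decreases $\ln\beta$ by $\ln(\beta/j)$. Group such pairs (input, comparison) by
the node of the decision tree, the identities of $x$ and $y$, and the relative
order of the other elements. Within a group $\beta$ is constant and each $j$
occurs at most once. The total decrease in the group is thus at most
\[
\sum_{j=N+1}^{\beta-1}\ln(\beta/j)\le\beta-N-1,
\]
because $\ln(\beta/j)$ decreases in $j$ and its average over $1\le j<\beta$ is
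at most $1$. Associate with the group the $\beta-N-1$ inputs in which $y$ is
the minimum, $x$ has a rank in $(N,\beta)$, and the others keep their order.
All of them reach the same node. The earlier opponents of $y$ had ranks at
least $N+2$, so they remain outside $Q$. Hence in each of these inputs the
comparison is a preliminary one of the minimum. Different groups yield
different pairs (input, comparison). So unbeaten opponents decrease $\ln\beta$
by at most $\E T$ on average.

Thus $\E\ln((n+1)/b)\le4\ln L+o(1)$, and Markov's inequality applies.
\end{proof}

From now on $x$ is the target, $b$ refers to $x$, and $y$ is the first opponent
of $x$ in $Q$. Condition on which elements form $Q$ and on the order of the
rest. The algorithm then induces a decision tree on $Q$, whose order is
uniformly random. Number the elements of $Q$ as they enter this tree, and let
$x$ have number $t+1$. Then $t$ is uniform on $\{0,\ldots,N-1\}$.

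By a \emph{history} we mean these conditioning data together with $t$ and the
relative order of the first $t$ elements of $Q$. A history determines the
computation before $x$ meets $y$. If $y$ has been beaten by then, it is one of
these $t$ elements, say the $r$th smallest. Its rank $R$ in $Q\setminus\{x\}$
is then distributed as the $r$th smallest member of a random $t$-subset of
$\{1,\ldots,N-1\}$. Call a history \emph{safe} if $y$ has been beaten and the
conditional probability that $y$ is low is at most $n^{-1/4}$.

\begin{lemma}
\label{l:safe}
The history is safe with probability $1-O(\eta)$. For a safe history,
\begin{equation}
r\ge\frac{(k-1)t}{N-1},\qquad\text{and}\qquad
r\ge\min\Bigl\{k,\frac L{4\ln(2N/t)}\Bigr\}\quad\text{if }t\ge2k.
\label{saferank}
\end{equation}
\end{lemma}
\begin{proof}
If $y$ is low, moving $x$ to any rank in $(k,b)$ turns its comparison with $y$
into a straddle. Hence $\E[b-k-1;\,y\text{ low}]\le\E D'$, and \eqref{assume}
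gives
\begin{equation}
\Prob[y\text{ low},\ b\ge\sqrt n]\le n^{-1/3}.
\label{rare}
\end{equation}
If $y$ is unbeaten when it meets $x$, move $y$ to rank $1$ and then $x$ to rank
$k$. This preserves $b$ and the computation before they meet, and it makes $y$
low. The map is at most $N$-to-one, so
$\Prob[y\text{ unbeaten},\ b\ge\sqrt n]\le Nn^{-1/3}$. By \eqref{rare}, the
histories with $b\ge\sqrt n$ in which $y$ is low with conditional probability
above $n^{-1/4}$ have total probability at most $n^{-1/12}$. Lemma
\ref{l:entropy} now gives the first claim.

For a safe history, let $\xi$ count the members of the random subset below $k$.
Then $\Prob[\xi\ge r]=\Prob[R<k]\le n^{-1/4}$. Therefore
$(k-1)t/(N-1)=\E\xi\le r-1+kn^{-1/4}\le r$. If $r<k$ and $t\ge2k$, the subset
contains $1,\ldots,r$ with probability at least $(t/(2N))^r$. So
$(t/(2N))^r\le n^{-1/4}$, which proves the second inequality.
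\end{proof}

\begin{theorem}
\label{t:small}
If $2\le k\le L\ln L$, then $V(n,k)\ge n+k+(\frac14-o(1))\Lambda$.
\end{theorem}
\begin{proof}
By \eqref{countsmall} we may assume \eqref{assume}. Suppose $y$ is high and has
been beaten before it meets $x$. Moving $x$ to any of the $R$ ranks below that
of $y$ gives a comparison counted by $D'$. Since $R<k$ when $y$ is low,
\eqref{moments} with $N$ in place of $n$ yields
\[
\E D'\ge\E\bigl[rN/(t+1);\ \text{the history is safe}\bigr]-kn^{-1/4}.
\]
Let $\theta:=k_0/k$, so that $\eta<1/\ln L\le\theta\le1$. Since $\eta N\ge2k$,
\eqref{saferank} shows that a safe history has $rN/(t+1)\ge\varphi(t)$, where
\[
\varphi(t):=\begin{cases}
0&\text{if }t<\eta N,\\
\dfrac N{t+1}\min\Bigl\{k_0,\dfrac L{4\ln(2N/t)}\Bigr\}
&\text{if }\eta N\le t<\theta N,\\
k-2&\text{if }t\ge\theta N.
\end{cases}
\]
We have $\varphi\le k_0/\eta$, so by Lemma \ref{l:safe} unsafe histories
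contribute only $O(k_0)$ to $\E\varphi(t)$. Averaging over $t$, substituting
$u=\ln(2N/t)$ and using $\theta k=k_0$, we obtain
\[
\E D'\ge k-O(k_0)+\frac14\int_{\ln(2/\theta)}^{\ln(2/\eta)}
\min\{k_0,L/u\}\,du.
\]
The integrand is nonincreasing, and the upper limit is $(1-o(1))\ln L$. The
integral from $0$ to the lower limit is $O(k_0)$ if $k\le L$, and
$O(L\ln\ln\ln L)$ otherwise. In both cases it is $o(\Lambda)$. Now
\eqref{Lambdaint} and \eqref{countsmall} give the result.
\end{proof}

\section{The optimal average cost}
\label{s:main}
We can now combine the four bounds. Recall that $\Psi$ and $\Lambda$ are
defined by \eqref{Psi} and \eqref{Lambda}.

\begin{theorem}
\label{t:main}
{\rm(a)} There are positive constants $\gamma_1$, $\gamma_2$ and $n_0$ such
that, for all $n\ge n_0$ and $2\le k\le\lceil n/2\rceil$,
\[
\gamma_1\bigl(\min\{k,\Psi\}+\Lambda\bigr)\le V(n,k)-n-k\le
\gamma_2\bigl(\min\{k,\Psi\}+\Lambda\bigr).
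\]

{\rm(b)} If $k\le\lceil n/2\rceil$ and
$k/(\ln n\,(\ln\ln\ln n)^2)\to\infty$, then
\[
V(n,k)=n+k+(1+o(1))\Psi,
\]
and \textsc{Ladder} attains this bound.
\end{theorem}
\begin{proof}
(a) For the upper bound use Theorem \ref{t:sift} with $i=k$ if $k\le n/3$, and
Theorem \ref{t:ladder} otherwise, together with \eqref{Psiorder}. Theorems
\ref{t:large} and \ref{t:small} hold along arbitrary sequences. So for large
$n$ the remainder is at least $\Psi/2$ for all $k\ge L\ln\ln L$, and at least
$\Lambda/5$ for all $k\le L\ln L$. This suffices, since $k=O(\Lambda)$ if
$k<L\ln\ln L$, and $\Lambda=O(\Psi)$ if $k>L\ln L$.

(b) By \eqref{Psiorder}, the hypothesis gives $L\ln\ln L=o(\Psi)$. Apply
Theorems \ref{t:ladder} and \ref{t:large}.
\end{proof}

\begin{corollary}
Relations \eqref{median}--\eqref{order} hold. For $k\le\lceil n/2\rceil$, the
bound $V(n,k)\le n+k+O(\sqrt n)$ holds along a sequence of pairs $(n,k)$ iff
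\[
\min\bigl\{(k\ln n)/n,\ (n+1-2k)/\sqrt n\bigr\}
\]
stays bounded along it.
\end{corollary}
\begin{proof}
For the median, $\sigma\sim\sqrt n/2$ and $\lambda\to0$, so \eqref{H} gives
$\Psi\sim\sqrt{\pi n/2}$. If $k/n$ has a limit in $(0,\frac12)$, then
$\lambda\asymp\sqrt n$, so $\Psi\sim\pi\sigma\sqrt{\ln n}$. The other claims
follow from Theorem \ref{t:main}(a), \eqref{Psiorder} and \eqref{Lambda}.
\end{proof}

\begin{remarks}
(a) The remainder $O(n^{1/2}\ln^{1/2}n)$ of \cite{Knu,Kiw04} thus has the
optimal order at every fixed quantile in $(0,\frac12)$. It is not optimal for
the median, nor for $k=o(n)$.

(b) For $k=O(\ln n\,(\ln\ln\ln n)^2)$ we have determined the order of the
remainder, but not its leading constant.

(c) Our results concern comparison counts only. The $o(1)$ terms may decay
slowly, and we make no claim that \textsc{Ladder} is faster than
\textsc{Select} on inputs of practical size.
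\end{remarks}

\end{document}
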